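# Sharp steepness bounds and an exact stability criterion for equilibria of sigmoidal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibria of a network model with steep sigmoidal interactions correspond to certain cells of the limiting switching system. For Hill functions we determine how large the exponents must be for this correspondence to hold, by an inequality that does not involve the dimension and is sharp up to an additive constant. We then characterize the stable cells, for arbitrary decay rates and independent steepness of the edges. Contrary to an earlier claim, the loops active at a cell do not decide its stability. The correct criterion is still combinatorial, but checking it is coNP-complete. The active loops do determine the Morse index unless the Hill exponents are exponentially far apart.

## 1. Introduction

Models of gene regulation attach a monotone, saturating function to each edge of a signed directed graph. These functions are rarely known with any precision, so one looks for conclusions that depend on little beyond the graph. A standard device is to replace every sigmoid by a step function. The resulting switching system is described by finitely many inequalities, and one asks what it says about the smooth model.

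We consider this question for equilibria. Snoussi and Thomas [11] found that steady states on thresholds are organized by disjoint feedback loops. Veflingstad and Plahte [12] carried the idea over to Hill functions, and Ironi et al. [8] derived rules for the flow near thresholds.

The closest work is by Duncan, Gedeon, Kokubu, Mischaikow and Oka [4]. They characterize the cells to which equilibria of steep sigmoidal systems converge, and they state that the stability of such a cell can be read from its active loops one at a time. They leave open how steep the sigmoids must be, and they treat negative loops of length greater than two only for equal decay rates. Explicit steepness bounds have since been found for piecewise linear ramps [3, 7]. For smooth sigmoids, equilibria away from thresholds are treated in [2, 13], and finite Hill exponents are explored numerically in [10]. We know of no explicit bound that controls all equilibria of a Hill model.

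We obtain the following results.

1. The correspondence of [4, Theorem 3.13] holds for a larger class of models. For Hill functions it holds once $n\delta\ge 12+\log(1+Kn)$, where $n$ is the smallest exponent, $\delta$ measures the distance of the parameter from degeneracy, and $K$ measures the amplitude of the inputs to a node. It can fail when $n\delta\le\log(Kn)$.
2. We give a necessary and sufficient condition for stability of a cell, with no restriction on the decay rates. It shows that the loop-by-loop theorem of [4, §5.3] is false as stated, already for four nodes.
3. Deciding this condition is coNP-complete.
4. The loop-by-loop computation gives the full Morse index when $\log n_{\max}\le\delta n/(4N)$, where $n_{\max}$ is the largest exponent and $N$ the number of nodes. This range is optimal up to the constant.

The stability problem resembles sign stability of matrices [9]. Our proof combines diagonal scaling by cycle products, as in Fiedler and Pták [5], with an energy estimate modeled on Krein's theory of definite Hamiltonian systems [14]. The hardness proof adapts the forbidden pairs construction of [6] and is related to the negative cycle problem in mixed graphs [1].

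### 1.1. Organization of the paper

Section 2 defines the models. Section 3 states the results on existence of equilibria, and Section 4 those on stability. The proofs are in Sections 5 and 6. Section 7 discusses what remains open.

## 2. Networks, Switching Systems and Sigmoidal Systems

A *regulatory network* is a directed graph on $\{1,\dots,N\}$ with edge set $E$ and a sign $s_{ij}=\pm1$ on each edge $(j,i)$ from $j$ to $i$. We write $j\to i$ for a positive edge and $j\dashv i$ for a negative one. Self-edges are allowed, and parallel edges are not. *Cycles* are directed and simple. The sign of a cycle is the product of the signs of its edges.

A *switching parameter* $Z$ consists of $\Gamma=\operatorname{diag}(\gamma_i)$ with $\gamma_i>0$, and numbers $0<L_{ij}<U_{ij}$ and $\theta_{ij}>0$ for each edge. Let $\sigma_{ij}(x)=U_{ij}$ if $s_{ij}(x-\theta_{ij})>0$, and $\sigma_{ij}(x)=L_{ij}$ if $s_{ij}(x-\theta_{ij})<0$. The *switching system* on $(0,\infty)^N$ is

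$$\dot x=-\Gamma x+\Lambda(x),\qquad \Lambda_i(x)=P_i\big((\sigma_{ij}(x_j))_{(j,i)\in E}\big).$$

Here $P_i$ is a nonzero polynomial with nonnegative coefficients and degree one in each variable. This includes the products of sums used in [4]. For such a polynomial,

$$0<\frac{\partial\log P_i}{\partial\log\sigma_{ij}}\le1. \tag{2.1}$$

**Definition 2.1.** A *sigmoidal family* assigns to each edge monotone $C^1$ functions $\sigma_{ij}(\cdot\,;\varepsilon_{ij}):(0,\infty)\to[L_{ij},U_{ij}]$ such that, as $\varepsilon_{ij}\to0$:

1. $\sigma_{ij}(\cdot\,;\varepsilon_{ij})\to\sigma_{ij}$ and $\sigma_{ij}'(\cdot\,;\varepsilon_{ij})\to0$, locally uniformly away from $\theta_{ij}$;
2. $\inf\{|\sigma_{ij}'(x;\varepsilon_{ij})|:\sigma_{ij}(x;\varepsilon_{ij})\in Q\}\to\infty$ for each compact $Q\subset(L_{ij},U_{ij})$.

The family is *strict* if these functions and their derivatives are continuous in $(x,\varepsilon_{ij})$ and the derivatives never vanish.

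Substituting these functions into $\Lambda$ gives the *sigmoidal system* $\dot x=-\Gamma x+\Lambda(x;\varepsilon)$. As in [4], each edge has its own parameter, and "small $\varepsilon$" means that all $\varepsilon_{ij}$ are small. The families of [4, Definition 2.2] satisfy Definition 2.1.

The main strict family consists of the *Hill functions*

$$L_{ij}+(U_{ij}-L_{ij})\,h_{ij},\qquad h_{ij}=\frac{1}{1+(x/\theta_{ij})^{-s_{ij}n_{ij}}},\qquad n_{ij}=\varepsilon_{ij}^{-2}.$$

With this parametrization they also belong to the class of [4]. We put $n=\min n_{ij}$ and $n_{\max}=\max n_{ij}$.

**Example 2.2.** Our running example has four nodes and two negative cycles, $1\to2\dashv1$ and $3\to4\dashv3$, coupled by $2\to3$ and $4\dashv1$. Let $\Gamma=I$ and let each $P_i$ be the product of its variables. Take $(L,U,\theta)=(1,3,2)$ on the two cycles and $(L,U,\theta)=(1,9/8,7)$ on the coupling edges.

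## 3. Equilibria of Sigmoidal Systems

### 3.1. Cells

A *cell* is a product $\tau=\prod_j\pi_j(\tau)$, where $\pi_j(\tau)$ is either a threshold $\{\theta_{ij}\}$ or one of the open intervals into which the thresholds of node $j$ divide $(0,\infty)$. It is *regular* if all factors are intervals. On a regular cell $\Lambda$ is constant.

**Definition 3.1.** The *margin* $\delta$ of $Z$ is the smallest of the following numbers:

- $1$;
- $\frac12|\log(\theta_{ij}/\theta_{kj})|$, for distinct edges $(j,i)$ and $(j,k)$;
- $|\log(\Lambda_j(\kappa)/(\gamma_j\theta_{ij}))|$, for regular cells $\kappa$ such that $\theta_{ij}$ is an endpoint of $\pi_j(\kappa)$.

The *amplitude* of $Z$ is $K=\max_i\sum_{j:(j,i)\in E}(U_{ij}-L_{ij})/L_{ij}$.

The parameter is regular in the sense of [4] exactly when $\delta>0$. We assume this throughout.

An edge $(j,i)$ is *active* at $\tau$ if $\pi_j(\tau)=\{\theta_{ij}\}$, and we then write $\rho(j)=i$. Let $S$ be the set of such $j$. All other edges are *passive*, and their step functions have a definite value on $\tau$. If no active edge ends at $i$, these values determine $\Lambda_i(\tau)$. If exactly one does, let $\Lambda_i^L(\tau)<\Lambda_i^U(\tau)$ be the results of giving that edge its lower and its upper value.

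**Definition 3.2.** A cell $\tau$ is an *equilibrium cell* if

1. $\rho$ is a permutation of $S$;
2. $\Lambda_i(\tau)/\gamma_i\in\pi_i(\tau)$ for $i\notin S$;
3. $\Lambda_i^L(\tau)<\gamma_i\theta_{\rho(i)i}<\Lambda_i^U(\tau)$ for $i\in S$.

Its *limit point* $p^\tau$ has coordinates $\theta_{\rho(i)i}$ for $i\in S$ and $\Lambda_i(\tau)/\gamma_i$ for $i\notin S$.

These are the conditions of [4, Theorem 3.13]. The active edges of an equilibrium cell form disjoint *active cycles*. In Example 2.2, the point $(2,2,2,2)$ is an equilibrium cell with two active cycles.

### 3.2. The correspondence and its range

**Theorem 3.3.**

(a) For every sigmoidal family and all small $\varepsilon$, there is a bijection $\tau\mapsto x^\tau$ from the equilibrium cells to the equilibria of the sigmoidal system. Each $x^\tau$ has a nonsingular Jacobian, and $x^\tau\to p^\tau$ as $\varepsilon\to0$.

(b) For Hill functions such a bijection exists, with nonsingular Jacobians and $|\log(x_j^\tau/p_j^\tau)|<\delta$ for all $j$, as soon as

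$$n\delta\ge12+\log(1+Kn). \tag{3.1}$$

(c) Let $0<\delta\le1/2$ and $K\ge e^{2\delta}-1$. There is a one-node network with margin $\delta$, amplitude $K$ and three equilibrium cells, whose Hill system has only one equilibrium whenever $n\delta\le\log(Kn)$.

Thus, for fixed $K$ and $\delta\to0$, the exponent needed in the worst case is

$$\delta^{-1}\big(\log(1/\delta)+\log\log(1/\delta)+O(1)\big).$$

No upper bound on the exponents is required.

## 4. Stability of Equilibria in General Networks

Fix an equilibrium cell $\tau$. Following [4], call $\tau$ *stable* for a given family if $x^\tau$ is stable for all small $\varepsilon$.

### 4.1. The stability criterion

**Definition 4.1.** A *pair* is an active cycle of length two. Its nodes are called *paired*, and $\bar j$ denotes the partner of $j$. The *excess* of a cycle $C$ of the network is

$$\operatorname{ex}(C)=\#\{\text{edges of }C\text{ that belong to pairs}\}-\#\{\text{unpaired nodes of }C\}.$$

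The cycle has an *active chord* if it contains both nodes of some pair but neither edge of that pair. A *square* is a cycle $(j,k,\bar k,\bar j)$ of length four that uses one edge from each of two pairs.

**Theorem 4.2.** Let $\Gamma$ be arbitrary, and consider the conditions

- **(S1)** every active cycle is negative and has length at most two;
- **(S2)** every cycle with positive excess and no active chord is a pair or a positive square.

(a) If both hold, then for every sigmoidal family and all small $\varepsilon$, all eigenvalues of the Jacobian at $x^\tau$ have negative real part. For Hill functions it suffices that $n\delta\ge c+\log(1+Kn)$, where $c$ depends only on $N$ and $\Gamma$.

(b) If either fails, then for every strict family there are arbitrarily small $\varepsilon$ at which the Jacobian has an eigenvalue with positive real part.

In particular, for Hill functions, $\tau$ is stable if and only if (S1) and (S2) hold.

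The criterion of [4, §5.3] amounts to (S1) alone. Condition (S2) is automatic when there is at most one pair, and hence when $N\le3$. It is needed from $N=4$ on.

**Example 4.3.** In Example 2.2, the cell $(2,2,2,2)$ satisfies (S1), but $1\to2\to3\to4\dashv1$ is a negative square. By Lemma 6.1 below, for small $\eta>0$ there are Hill exponents, all tending to infinity as $\eta\to0$, for which the Jacobian is similar to

$$-I+\begin{pmatrix}0&-\eta^{-1}&0&-\eta\\ \eta^{-5}&0&0&0\\ 0&\eta&0&-\eta^{-1}\\ 0&0&\eta^{-5}&0\end{pmatrix}.$$

Its eigenvalues satisfy $(\lambda+1)^2=-\eta^{-6}\pm\mathrm i\eta^{-4}$, so two of them have real part asymptotic to $1/(2\eta)$. The coupling entries tend to zero, but the diagonal blocks are far from normal and resonate with each other. If $4\dashv1$ is replaced by $4\to1$, the square becomes positive and the cell is stable.

Condition (S1) can be checked in linear time. The full criterion is much harder.

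**Theorem 4.4.** Given a network and a set of disjoint cycles designated as active, deciding whether (S1) and (S2) hold is coNP-complete. Deciding whether a given equilibrium cell is stable for Hill functions is coNP-hard, even for rational $Z$ with $\Gamma=I$.

### 4.2. The Morse index

For an active cycle $C$ of length $\ell$, put

$$\operatorname{ind}(C)=\begin{cases}2\lceil \ell/4\rceil-1,& C\text{ positive},\\ 2\lfloor(\ell+1)/4\rfloor,& C\text{ negative}.\end{cases}$$

Consider the moduli of the slopes $\sigma_{ij}'$ at $x^\tau$. Let $\nu\ge1$ be the largest ratio of two of them on a common active cycle, and let $\beta$ be the largest one on a passive edge. We set $\nu=1$ or $\beta=0$ if there are no such edges.

**Theorem 4.5.** For every $Z$ and every sigmoidal family there is $c>0$ with the following property. If $\varepsilon$ is small and $\nu^N\beta\le c$, then $x^\tau$ is hyperbolic and its unstable manifold has dimension $\sum_C\operatorname{ind}(C)$, the sum being over active cycles. For Hill functions this holds when $n$ is large and $\log n_{\max}\le\delta n/(4N)$.

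In a network consisting of one cycle, the singular equilibrium cell has no passive edges. Hence it is unstable for a negative cycle of length greater than two and every $\Gamma$, as conjectured in [4, §4.2].

The exponents in Example 4.3 satisfy $\log n_{\max}=O(n)$; see §6.2. So the range in Theorem 4.5 is optimal up to the constant. The index can also fall below the predicted value.

**Example 4.6.** Let $\Gamma=I$, let $1\to2\to3\to4\dashv1$ be active, and let $2\dashv1$ be passive. By Lemma 6.1 we may give the Jacobian entry of $1\to2$ modulus $5\eta^{-5}$, the other active entries modulus $\eta^{-1}$, and the passive entry modulus $\eta$. Then $\mu=\lambda+1$ satisfies $\mu^4+5\eta^{-4}\mu^2+5\eta^{-8}=0$, so $\mu$ is purely imaginary. The equilibrium is stable, although the active cycle has $\operatorname{ind}(C)=2$.

## 5. Proof of Theorem 3.3

We use the Poincaré–Miranda theorem: a continuous map from a box in $\mathbb R^m$ to $\mathbb R^m$ has a zero if, for each $j$, its $j$th component has opposite signs on the two faces orthogonal to the $j$th axis.

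### 5.1. Localization

Put $y_j=\log x_j$ and $t_{ij}=\log\theta_{ij}$. Equilibria correspond to fixed points of the map

$$F_i(y)=\log\big(\Lambda_i(e^y;\varepsilon)/\gamma_i\big).$$

At an equilibrium, the Jacobian is conjugate by $\operatorname{diag}(x)$ to $-\Gamma+\Gamma DF(y)$.

Fix $Y$, independent of $\varepsilon$, larger than all $|t_{ij}|+1$ and all possible values of $|F_i|$. Every fixed point lies in $\mathcal B=[-Y,Y]^N$. On $\mathcal B$,

$$|\partial_jF_i|\asymp|\sigma_{ij}'(x_j;\varepsilon_{ij})|, \tag{5.1}$$

with constants independent of $\varepsilon$.

Let $0<\alpha<\delta/5$ and $r=\delta-5\alpha$. Call an edge $(j,i)$ *far* at $y$ if $|y_j-t_{ij}|\ge r$. Let $F_{ij}^L$ and $F_{ij}^U$ be $F_i$ with its input from $j$ replaced by $L_{ij}$ and by $U_{ij}$. We impose two conditions at every $y\in\mathcal B$.

**(A)** For each $i$, summing over the far edges into $i$,

$$\sum_j\big|\log\sigma_{ij}(x_j;\varepsilon_{ij})-\log\sigma_{ij}(x_j)\big|<\alpha,\qquad\sum_j|\partial_jF_i|\le\tfrac14 .$$

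**(B)** If $F_{ij}^L+2\alpha\le F_i\le F_{ij}^U-2\alpha$, then $|\partial_jF_i|\ge3/2$.

By (2.1) and (A), replacing far inputs by their step values changes $F_i$, $F^L_{ij}$ and $F_{ij}^U$ by less than $\alpha$.

To each cell $\tau$ associate a box $B_\tau\subset\mathcal B$. Its $j$th factor is $[t-r,t+r]$ if $\pi_j(\tau)=\{e^t\}$. It is $[t+r,t'-r]\cap[-Y,Y]$ if $\pi_j(\tau)=(e^t,e^{t'})$, where $t$ and $t'$ may be infinite. Since $r<\delta$, these boxes cover $\mathcal B$ and have disjoint interiors. On $B_\tau$, every passive edge is far and has the same step value as on $\tau$.

**Lemma 5.1.** Assume (A) and (B). If $\tau$ is not an equilibrium cell, then $B_\tau$ contains no fixed point. Otherwise it contains exactly one. This point is interior to $B_\tau$, the matrix $I-DF$ is nonsingular there, and the hypothesis of (B) holds there for each active edge.

*Proof.* Write $\phi_i,\phi_i^L,\phi_i^U$ for the logarithms of $\Lambda_i(\tau)/\gamma_i$, $\Lambda_i^L(\tau)/\gamma_i$, $\Lambda_i^U(\tau)/\gamma_i$, when these are defined. Write $t_i=t_{\rho(i)i}$ for $i\in S$. Each of $\phi_i,\phi_i^L,\phi_i^U$ equals $\log(\Lambda_i(\kappa)/\gamma_i)$ for a regular cell $\kappa$ whose closure contains $\tau$. It is therefore at distance at least $\delta$ from $t_i$ if $i\in S$, and from the endpoints of $\log\pi_i(\tau)$ if $i\notin S$.

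*Necessity.* Let $y\in B_\tau$ be fixed. If $i\notin\rho(S)$, then $|y_i-\phi_i|<\alpha$. If also $i\in S$, this gives $|\phi_i-t_i|<r+\alpha<\delta$, which is impossible. Hence $S\subset\rho(S)$, and $\rho$ permutes $S$.

For $i\notin S$ and $\pi_i(\tau)=(e^t,e^{t'})$, the number $\phi_i$ lies within $\alpha$ of $[t,t']$. So it lies in $[t+\delta,t'-\delta]$. For $i\in S$ we have $\phi_i^L-\alpha<y_i<\phi_i^U+\alpha$. Thus $\phi_i^L-\delta<t_i<\phi_i^U+\delta$, which forces $\phi_i^L+\delta\le t_i\le\phi_i^U-\delta$. Hence $\tau$ is an equilibrium cell.

*Existence.* Let $\tau$ be an equilibrium cell. For $j\notin S$, we have $|F_j-\phi_j|<\alpha$ and $|F_j|<Y$ on $B_\tau$. Hence $F_j-y_j$ is positive on the lower $j$-face and negative on the upper one.

For $j\in S$ and $i=\rho(j)$, every point of $B_\tau$ satisfies

$$\phi_i^L+5\alpha\le y_i\le\phi_i^U-5\alpha. \tag{5.2}$$

On the two $j$-faces all edges into $i$ are far. So $F_i$ is within $\alpha$ of $\phi_i^L$ on one face and within $\alpha$ of $\phi_i^U$ on the other. Thus $F_i-y_i$ has strictly opposite signs on them. The Poincaré–Miranda theorem gives a fixed point, and no fixed point lies on the boundary.

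*Uniqueness.* For an active edge $(j,i)$, let $\hat F_i$ be $F_i$ with its passive inputs replaced by their step values. This is a monotone function of $y_j$ alone. Therefore

$$B'=\{y\in B_\tau:\ \phi_i^L+4\alpha\le\hat F_i(y_j)\le\phi_i^U-4\alpha\ \text{ for all active }(j,i)\}$$

is convex. By (5.2) it contains all fixed points in $B_\tau$. On $B_\tau$, the functions $F_i,F_{ij}^L,F_{ij}^U$ are within $\alpha$ of $\hat F_i,\phi_i^L,\phi_i^U$. So the hypothesis of (B) holds on $B'$ for every active edge.

Let $A$ be the average of $DF$ over a segment in $B'$. Its active entries have modulus at least $3/2$. In each row, the moduli of its passive entries sum to at most $1/4$. Suppose $Av=v$, and choose $j$ with $|v_j|$ maximal. If $j\notin S$, then $|v_j|\le|v_j|/4$. If $j\in S$, then $|v_j|\ge|v_{\rho(j)}|\ge(\frac32-\frac14)|v_j|$. In both cases $v=0$.

Applied to the segment between two fixed points, this gives uniqueness. Applied to a single point, it gives nonsingularity. ∎

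### 5.2. Proof of the theorem

**(a)** Take $\alpha=\delta/10$, so that $r=\delta/2$. Condition (A) holds for small $\varepsilon$ by Definition 2.1(1) and (5.1). By (2.1), the hypothesis of (B) implies

$$e^{2\alpha}L_{ij}\le\sigma_{ij}(x_j;\varepsilon_{ij})\le e^{-2\alpha}U_{ij}. \tag{5.3}$$

So (B) holds for small $\varepsilon$ by Definition 2.1(2), and Lemma 5.1 gives the bijection. For $j\in S$, (5.3) forces $x_j^\tau\to\theta_{\rho(j)j}$. For $j\notin S$, $F_j\to\phi_j$ uniformly on $B_\tau$. Hence $x^\tau\to p^\tau$.

**(b)** For later use we prove slightly more. Let $q\ge1$, and assume

$$n\delta\ge12q+\log(1+Kn). \tag{5.4}$$

Take $\alpha=2q/n$. Then $\alpha<\delta/5$ and $nr\ge2q+\log(1+Kn)$.

For a far edge, the two summands in (A) are at most $e^{-n_{ij}r}$ and $n_{ij}e^{-n_{ij}r}$, each multiplied by $(U_{ij}-L_{ij})/L_{ij}$. Since $nr\ge1$, both bounds decrease in $n_{ij}\ge n$. The sums in (A) are thus at most

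$$Ke^{-nr}\le e^{-2q}/n<\alpha\qquad\text{and}\qquad Kne^{-nr}\le e^{-2q}<1/4 .$$

For (B), write $\Lambda_i=\Lambda^-+(\Lambda^+-\Lambda^-)h_{ij}$, where $\Lambda^-=\gamma_ie^{F_{ij}^L}$ and $\Lambda^+=\gamma_ie^{F^U_{ij}}$. We have $|\partial h_{ij}/\partial y_j|=n_{ij}h_{ij}(1-h_{ij})$. So the hypothesis of (B) gives

$$\frac{n_{ij}}{|\partial_jF_i|}=\frac{\Lambda_i}{\Lambda_i-\Lambda^-}+\frac{\Lambda_i}{\Lambda^+-\Lambda_i}\le\frac1{1-e^{-2\alpha}}+\frac1{e^{2\alpha}-1}=\coth\alpha .$$

Since $\tanh\alpha\ge3\alpha/4$ on $[0,1]$, we get $|\partial_jF_i|\ge3q/2$.

Lemma 5.1 now applies, and $q=1$ proves (b). We have also shown that, under (5.4),

$$|\partial_jF_i|\ge 3q/2\ \text{ on active edges},\qquad|\partial_jF_i|\le e^{-2q}\ \text{ on passive edges} \tag{5.5}$$

at $x^\tau$.

The labeling of the equilibria does not depend on $q$. Indeed, the fixed point found for $q$ satisfies $|y_j-\phi_j|<1/n$ for $j\notin S$, so it lies in the box $B_\tau$ used for $q=1$. For large $n$, the choice $q=n\delta/20$ gives the labeling of part (a).

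**(c)** Take one node with a positive self-edge, $\Lambda=\sigma$, $\gamma=\theta=1$, $L=e^{-\delta}$ and $U=(1+K)L$. The margin is $\delta$, and all three cells are equilibrium cells. Equilibria solve

$$e^{y+\delta}-1=\frac{K}{1+e^{-ny}},$$

which requires $u:=y+\delta>0$.

Suppose $n\delta\le\log(Kn)$. For $-\delta<y\le0$, the left side is at most $1.3u$. The right side is at least $\frac K2e^{-n\delta}e^{nu}\ge\frac e2u>1.3u$. On $y\ge0$, the left side is strictly convex and unbounded, while the right side is concave and bounded. Hence there is exactly one solution. ∎

## 6. Proofs of the Stability Results

### 6.1. Reduction to matrices

Let $W(\varepsilon)=\Gamma DF(\log x^\tau)$, so that the Jacobian is similar to $-\Gamma+W(\varepsilon)$. For $0<\eta\le1$, let $\mathcal M(\eta)$ be the convex set of real matrices $W$ that vanish off the edges and satisfy

$$s_{ij}W_{ij}\ge1/\eta\ \text{ on active edges},\qquad0\le s_{ij}W_{ij}\le\eta\ \text{ on passive edges}.$$

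**Lemma 6.1.** For each $\eta$, we have $W(\varepsilon)\in\mathcal M(\eta)$ for all small $\varepsilon$. Conversely, suppose the family is strict and let $\varepsilon_0>0$. Then there is $\eta$ such that every $W\in\mathcal M(\eta)$ with nonzero entries on all passive edges equals $W(\varepsilon)$ for some $\varepsilon\in(0,\varepsilon_0]^E$.

*Proof.* Shrink $\varepsilon_0$ so that Lemma 5.1 applies on $(0,\varepsilon_0]^E$ with $\alpha=\delta/10$. Let one parameter $\varepsilon_{ij}$ tend to zero. By (5.1), (5.3) and Definition 2.1, $|W_{ij}(\varepsilon)|$ tends to infinity if the edge is active and to zero if it is passive. The convergence is uniform in the other parameters. This proves the first claim.

For a strict family, uniqueness and compactness make $x^\tau$, and hence $W(\varepsilon)$, continuous in $\varepsilon$. By (5.1), there is $c>0$ such that $c\le|W_{ij}(\varepsilon)|\le1/c$ whenever $\varepsilon_{ij}=\varepsilon_0$.

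Let $\eta<c$ and let $W$ be as in the statement. For small $\varepsilon_1>0$, the function $|W_{ij}(\varepsilon)|-|W_{ij}|$ has opposite signs on the faces $\varepsilon_{ij}=\varepsilon_1$ and $\varepsilon_{ij}=\varepsilon_0$ of $[\varepsilon_1,\varepsilon_0]^E$. Apply the Poincaré–Miranda theorem. ∎

### 6.2. The Morse index

**Lemma 6.2.** Let $C$ be a cycle of length $\ell$ and sign $s$. Let $\Pi$ be its signed permutation matrix and $\Gamma_C$ the restriction of $\Gamma$ to its nodes. For large $R$, the matrix $R\Pi-\Gamma_C$ has exactly $\operatorname{ind}(C)$ eigenvalues with positive real part. Its resolvent is bounded on the imaginary axis, uniformly in $R$.

*Proof.* The matrix $\Pi$ is orthogonal, and its eigenvalues are the $\ell$ distinct roots of $\zeta^\ell=s$. Each of its eigenvectors has entries of equal modulus. Apply first order perturbation theory to $\Pi-\Gamma_C/R$. It shows that $R\Pi-\Gamma_C$ has eigenvalues $R\zeta-\bar\gamma+O(1/R)$, where $\bar\gamma$ is the mean decay rate on $C$, and an eigenbasis with bounded condition number.

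These eigenvalues stay a fixed distance from the imaginary axis. They lie to its right exactly when $\operatorname{Re}\zeta>0$, and there are $\operatorname{ind}(C)$ such roots. ∎

*Proof of Theorem 4.5.* Conjugate by a positive diagonal matrix so that, on each active cycle, all entries of $W(\varepsilon)$ have the same modulus. By (5.1), this matrix can be chosen with condition number $O(\nu^N)$. The passive part of $W(\varepsilon)$ then has norm $O(\nu^N\beta)$.

The remainder of the Jacobian is a direct sum of blocks as in Lemma 6.2 and scalars $-\gamma_j$. Its resolvent is uniformly bounded on the imaginary axis. If $\nu^N\beta$ is small, no eigenvalue meets that axis as the passive part is scaled to zero. This gives the index formula.

For Hill functions with $n$ large, (5.3) gives $|\sigma'_{ij}|\asymp n_{ij}$ on active edges. On passive edges, $\delta/2\le|y_j-t_{ij}|\le2Y$. So, for constants $c_1,c_2>0$,

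$$c_1e^{-2Yn_{ij}}\le|\sigma_{ij}'|\le c_2\,ne^{-\delta n/2}.$$

If $\log n_{\max}\le\delta n/(4N)$, then $\nu^N\beta=O(ne^{-\delta n/4})$, which tends to zero. ∎

The same estimates show that $n_{\max}=O(\eta^{-5})$ and $\log(1/\eta)=O(n)$ in Example 4.3. Hence $\log n_{\max}=O(n)$ there.

### 6.3. Sufficiency of the criterion

Theorem 4.2(a) follows from Lemma 6.1, from (5.5), and from the next proposition.

**Proposition 6.3.** Assume (S1) and (S2). There is $\eta>0$, depending only on $N$ and $\Gamma$, such that all eigenvalues of $-\Gamma+W$ have negative real part for every $W\in\mathcal M(\eta)$.

*Proof.* When the passive entries vanish, the matrix splits into blocks of size at most two, and the claim follows from (S1). Since $\mathcal M(\eta)$ is convex, it suffices to exclude an eigenvalue $\mathrm i\xi$ with $\xi\ge0$.

Suppose there is one, and put $X=\max(1,\xi)$. Below, $c$ denotes positive constants depending only on $N$ and $\Gamma$.

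*Step 1: scaling.* Disregard active self-edges and edges with zero entry. Assign a *gain* $g$ to each remaining edge:

- For an edge $(j,\bar j)$ of a pair, $g$ is the point of $[1/X,X]$ nearest to $|W_{\bar jj}/W_{j\bar j}|^{1/2}$.
- For a passive edge $(j,k)$, $g=|W_{kj}|/\eta$ if $k$ is paired, and $g=|W_{kj}|/(\eta X)$ otherwise.

The gain of a walk is the product of the gains of its edges. Every pair has gain $1$, and every cycle satisfies $g(C)\le X^{\operatorname{ex}(C)}$.

Call a square $Q$ *strong* if $g(Q)>1$. A passive edge $(j,k)$ lies on at most one square, namely $(j,k,\bar k,\bar j)$. We may therefore define $g'\le g$ by dividing the gains of both passive edges of each strong square $Q$ by $g(Q)^{1/2}$.

We claim that $g'(C)\le1$ for every cycle. This is clear for pairs and squares. Any other cycle without an active chord has nonpositive excess by (S2). A cycle with an active chord splits, by adding both edges of that pair, into two shorter cycles whose gains multiply to $g'(C)$. The claim follows by induction on the length.

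Let $d_k$ be the largest $g'$-gain of a walk ending at $k$, allowing the empty walk. Then $g'(j,k)\,d_j/d_k\le1$ on every edge. Equality holds along every cycle of gain $1$, and so on all pairs and strong squares.

The matrix $\tilde W_{kj}=W_{kj}d_j/d_k$ is diagonally similar to $W$ and has the following properties.

(i) If $(j,k)$ is passive and lies on no strong square, then $|\tilde W_{kj}|\le\eta$ when $k$ is paired, and $|\tilde W_{kj}|\le\eta X$ otherwise.

(ii) The two passive entries of a strong square $Q$ have the same modulus, namely $\eta\,g(Q)^{1/2}$.

(iii) For paired $j$, put $h_j=|\tilde W_{\bar jj}|=|W_{\bar jj}|/g(j,\bar j)$. Then $h_jh_{\bar j}\ge\eta^{-2}$, and either $h_j=h_{\bar j}$ or both numbers are at least $X$.

To check (iii), let $a\ge b\ge1$ be the moduli of the two entries of the pair. If $\sqrt{a/b}\le X$, both become $\sqrt{ab}$. Otherwise they become $a/X\ge bX\ge X$.

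*Step 2: a Hamiltonian part.* Work on the paired coordinates. Define $\Omega$ by $\Omega_{\bar jj}=s_{\bar jj}$, with all other entries zero. Since pairs are negative, $\Omega^{-1}=\Omega^T=-\Omega$. Write the part of $\tilde W$ carried by pairs and strong squares as $\Omega H$. Then

$$H_{lj}=s_{\bar ll}\tilde W_{\bar lj},\qquad H_{jj}=h_j .$$

A strong square $(j,k,\bar k,\bar j)$ contributes the entries $H_{\bar kj}$ and $H_{j\bar k}$. Their product has sign

$$s_{k\bar k}s_{kj}s_{\bar jj}s_{\bar j\bar k}=s_{\bar kk}s_{kj}s_{j\bar j}s_{\bar j\bar k}.$$

This is the sign of the square, which is positive by (S2). Together with (ii), this shows that $H$ is symmetric. Moreover,

$$\frac{H_{\bar kj}H_{j\bar k}}{h_jh_{\bar k}}=\frac{|W_{kj}W_{\bar j\bar k}|}{|W_{\bar jj}W_{k\bar k}|}\le\eta^4,$$

because the factors $d$ cancel. Hence

$$|H_{lj}|\le\eta^2\sqrt{h_lh_j}\qquad(l\ne j). \tag{6.1}$$

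*Step 3: an energy estimate.* Let $z$ be an eigenvector of $-\Gamma+\tilde W$ for $\mathrm i\xi$, with Euclidean norm $1$. Let $v$ be its restriction to the paired coordinates. By (i),

$$(\mathrm i\xi+\Gamma)v=\Omega Hv+f,\qquad|f|\le N\eta. \tag{6.2}$$

Equivalently,

$$Hv=\mathrm i\xi\,\Omega^Tv+\Omega^T\Gamma v-\Omega^Tf. \tag{6.3}$$

Let $G$ be diagonal with $G_{jj}=(\gamma_j+\gamma_{\bar j})/2$. Then $G\Omega^T$ is the skew-symmetric part of $\Omega^T\Gamma$. The matrices $H$ and $\mathrm i\Omega^T$ are Hermitian. Multiplying (6.3) by $v^*$ and taking imaginary parts therefore gives

$$|v^*G\Omega^Tv|=|\operatorname{Im}v^*\Omega^T\Gamma v|=|\operatorname{Im}v^*\Omega^Tf|\le N\eta .$$

Multiplying (6.3) by $v^*G$ now gives

$$|v^*GHv|\le c\eta X+c\sum_j|v_j||v_{\bar j}| .$$

Put $\mathcal E=\sum_jh_j|v_j|^2$. By (6.1), the left side is at least $(\min_j\gamma_j-c\eta^2)\mathcal E$. By (iii), the last sum is at most $\eta\mathcal E$. For small $\eta$ we conclude that

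$$\mathcal E\le c\eta X. \tag{6.4}$$

*Step 4: all coordinates are small.* Let $j$ be paired. If $h_j\ge X$, then (6.4) gives $|v_j|\le c\sqrt\eta$. Otherwise $h_{\bar j}=h_j<X$ by (iii). Row $j$ of (6.2), together with (6.1), then gives

$$|\mathrm i\xi+\gamma_j|\,|v_j|\le\sqrt{Nh_{\bar j}\mathcal E}+N\eta\le cX\sqrt\eta .$$

Since $|\mathrm i\xi+\gamma_j|\ge X/c$, again $|v_j|\le c\sqrt\eta$.

Let $j$ be unpaired. Let $a_j\ge0$ be the modulus of the entry of its active self-edge, or zero if it has none. That edge is negative by (S1), so (i) gives $|\mathrm i\xi+\gamma_j+a_j|\,|z_j|\le N\eta X$. Hence $|z_j|\le c\eta$.

Altogether $1=|z|\le c\sqrt\eta$, which is false for small $\eta$. ∎

### 6.4. Necessity of the criterion

*Proof of Theorem 4.2(b).* By Lemma 6.1, it suffices to find, for each $\eta$, some $W\in\mathcal M(\eta)$ for which $-\Gamma+W$ has an eigenvalue with positive real part. Passive entries equal to zero can afterwards be perturbed without losing this property.

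If (S1) fails, some active cycle has $\operatorname{ind}(C)>0$. Take all passive entries to be zero and apply Lemma 6.2.

Now assume (S1), and let $C$ violate (S2). Suppose that $C$ meets $m$ pairs, uses $a$ edges of pairs, and contains $b$ unpaired nodes. Then $0\le b<a\le m$. Since $C$ has no active chord, it meets each of the other $m-a$ pairs in exactly one node. Also $m\ge2$, since $m=1$ would make $C$ a pair.

Let $\omega$ be large, and put $t=\omega^{1/(2m)}$. Choose the entries of $W$ as follows.

- Each pair has moduli $\eta\omega^2$ and $1/\eta$. If one of its edges lies on $C$, that edge receives $\eta\omega^2$.
- Active self-edges have modulus $1/\eta$.
- Passive edges off $C$ have entry zero.
- The $m+b$ passive edges of $C$ have a common modulus $w$, chosen so that the product $W(C)$ of the entries along $C$ has modulus $(2t)^m\omega^{a+b}$.

The last requirement reads $w^{m+b}=2^m\eta^{-a}\omega^{1/2+b-a}$. This tends to zero as $\omega\to\infty$, so $W\in\mathcal M(\eta)$ for large $\omega$.

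The only cycles with nonzero product are $C$ and the active cycles. Expanding the determinant, the characteristic polynomial has the factor

$$\prod_{\{j,\bar j\}}\big[(\lambda+\gamma_j)(\lambda+\gamma_{\bar j})+\omega^2\big]\prod_k(\lambda+\gamma_k+a_k)-W(C)\prod_l(\lambda+\gamma_l).$$

The first product is over the $m$ pairs meeting $C$. The second is over the $b$ unpaired nodes of $C$, with $a_k\in\{0,1/\eta\}$. The third is over the $m-a$ nodes of those pairs that lie off $C$.

Substitute $\lambda=\mathrm i\omega+t\zeta$ and divide by $(2\mathrm i\omega t)^m(\mathrm i\omega)^b$. Since $t\to\infty$ and $t/\omega\to0$, the result converges, locally uniformly in $\zeta$, to

$$\zeta^m-\operatorname{sgn}(C)\,\mathrm i^{-a-b}.$$

If $m\ge3$, this polynomial has a root with positive real part. If $m=2$, it has one unless $\operatorname{sgn}(C)\,\mathrm i^{-a-b}=-1$. In that case $(a,b)$ is one of $(1,0),(2,0),(2,1)$, so the exception requires $(a,b)=(2,0)$ and $\operatorname{sgn}(C)=1$. Then $C$ would be a positive square, contrary to its choice.

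By Hurwitz's theorem on zeros of limits, $-\Gamma+W$ has an eigenvalue with positive real part for large $\omega$. ∎

### 6.5. Complexity

*Proof of Theorem 4.4.* A cycle violating (S1) or (S2) can be verified in polynomial time, so the problem is in coNP.

Every choice of disjoint cycles occurs as the active cycles of an equilibrium cell. Take $\Gamma=I$ and let each $P_i$ be the product of its variables. Set $(L,U,\theta)=(1,3,2)$ on the chosen cycles, and $(L,U,\theta)=(1,1+\frac1{2N},6+i)$ on every other edge $(j,i)$. All values of $\Lambda_i$ lie in $[1,2)\cup[3,6)$, so $Z$ is regular. Let $\pi_j(\tau)$ be $\{2\}$ for nodes on the chosen cycles, and the lowest interval for the other nodes. Then $\tau$ satisfies Definition 3.2. By Theorem 4.2, it remains to reduce satisfiability to the failure of (S2).

Consider a formula in conjunctive normal form with $p$ variables and $q$ nonempty clauses. After adding tautological clauses, we may assume that every literal occurs. For each occurrence $o$ of a literal, create a negative pair $\{u_o,v_o\}$. Also create unpaired nodes $w_0,\dots,w_{p+q}$.

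A *route* from $w_{k-1}$ to $w_k$ is a path that crosses a given nonempty list of pairs, each along a prescribed active edge. It has a new unpaired node between consecutive pairs, and all its other edges are passive. We add the following.

- For the $k$th variable, add two routes from $w_{k-1}$ to $w_k$. One crosses all occurrences of the variable, and the other all occurrences of its negation. Both cross each pair from $u_o$ to $v_o$.
- For each occurrence $o$ in the $l$th clause, add a route from $w_{p+l-1}$ to $w_{p+l}$ that crosses only the pair of $o$, from $v_o$ to $u_o$.
- Add two more negative pairs $\{a,\bar a\}$ and $\{b,\bar b\}$, and passive edges $(w_{p+q},a)$, $(\bar a,b)$ and $(\bar b,w_0)$.

The signs of the passive edges are arbitrary. Condition (S1) holds.

Let $C$ be a cycle that is not a pair. Deleting its passive edges leaves pieces of three kinds: unpaired nodes, edges of pairs, and single paired nodes. Every passive edge except $(\bar a,b)$ has one paired and one unpaired end. Hence

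$$\operatorname{ex}(C)=\mathbf 1_{\{(\bar a,b)\in C\}}-\#\{\text{single paired nodes}\}.$$

So $C$ has positive excess exactly when it contains $(\bar a,b)$ and crosses every pair that it meets. Such a cycle cannot change routes at a pair. It therefore follows one route for each variable and one for each clause, and no pair is used twice. Conversely, any such choice of routes gives a cycle of excess $1$. This cycle has no active chord and is not a square.

Interpret the route chosen for a variable as declaring false the literal whose occurrences it crosses. A choice of routes with no repeated pair is then an assignment together with a true literal in each clause. Thus (S2) fails if and only if the formula is satisfiable. ∎

## 7. Discussion

At a regular parameter, the switching system determines the number and approximate location of the equilibria of a Hill model throughout the range (3.1). We have not optimized the constant $12$, but Theorem 3.3(c) shows that the remaining terms are of the right size in the worst case.

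Stability behaves differently. When the edges have comparable steepness, the active cycles determine the whole Morse index. When the steepness is unrestricted, passive edges matter even though their slopes tend to zero. Theorem 4.2 identifies exactly when they can destabilize a cell. Theorem 4.4 shows that no polynomial-time test can replace this criterion unless $\mathrm P=\mathrm{NP}$.

Theorem 4.2 completely classifies stable cells in the sense of [4], but it does not describe every behavior of the remaining cells. Example 4.6 shows that an unstable cell can carry stable equilibria for some arbitrarily large exponents. We do not know a combinatorial description of the cells for which this happens, or of the cells whose positive Morse index is independent of the relative steepness. The conjecture in [4] about stable periodic orbits of negative cycles is not addressed here.
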